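\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W_1}
\newcommand{\de}{\mathrm d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}[defin]{Remark}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}

\title[Admissible data for dynamics with label switching]{A characterization of the admissible data for the mean-field limit of dynamics with label switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The initial data for which a multi-population model with label switching admits a mean-field description are characterized. The limit equation is shown to be solvable for every datum with finite first moment. Uniqueness and convergence of the particle system are proved under an Osgood condition coupling the tails of the datum with the local regularity of the coefficients. For a finite set or a continuum of labels, the condition is also shown to be necessary, datum by datum. In particular, for globally Lipschitz velocities and rates, every datum is admissible if the labels are finitely many, whereas for a continuum of labels the admissible data are exactly those whose tail has a divergent logarithmic integral.
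\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Dobrushin \cite{D}, mean-field limits of deterministic particle systems have commonly been derived from a Wasserstein stability estimate for the limit equation. When the coefficients are only locally Lipschitz, one usually obtains this estimate by confining all agents to a ball. Gaussian, exponential and heavy-tailed populations are then left out, and one may ask which of them are true exceptions.

We answer this question for the model of Morandotti and Solombrino \cite{MS}, which builds on the leader-follower dynamics of \cite{ABRS} and on the functional setting of \cite{AFMS}. An agent has a position $x\in\R^d$ and a probability distribution $\lambda$ on a compact metric space $U$ of labels. The position follows a nonlocal velocity $v$, and the labels switch according to a Markov generator $\cT$:
\begin{equation}\label{part}
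\dot y^i=b_{\Lambda^N_t}(y^i),\qquad b_\Psi(x,\lambda):=\big(v_\Psi(x,\lambda),\,\cT^*(x,\Psi)\lambda\big),\qquad \Lambda^N_t:=\frac1N\sum_{i=1}^N\delta_{y^i_t}.
\end{equation}
The main result of that paper, \cite[Theorem~3.5]{MS}, concerns locally Lipschitz coefficients of linear growth and a \emph{compactly supported} datum $\bL$. It states that
\begin{equation}\label{ce}
\partial_t\Lambda_t+\operatorname{div}(b_{\Lambda_t}\Lambda_t)=0,\qquad \Lambda_0=\bL,
\end{equation}
has a unique solution, which is the limit of $\Lambda^N$ if the initial empirical measures converge to $\bL$ and are supported in a common ball.

This framework was extended to entropic dynamics in \cite{ADMS}. Baldi and Morandotti \cite{BM} allow for noise and square integrable data. They require the whole field $b$ to be globally Lipschitz, and their hypotheses exclude unbounded switching rates. For equations without labels, several sufficient conditions are known. Local Lipschitz continuity is compensated by exponential moments in \cite{BCC,E}. Osgood, monotonicity and Nagumo-type conditions are used in \cite{GHM,HHL,IS,LL}, and a Peano-type existence theorem is proved in \cite{BF}. Most of these papers include a noise, which we do not consider. In the opposite direction, Scheutzow \cite{S} showed that a locally Lipschitz drift does not guarantee uniqueness for McKean--Vlasov equations. We are not aware of a condition on the datum that is both necessary and sufficient, even without labels.

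Our main result, Theorem~\ref{main}, provides such a condition. We consider coefficients whose modulus of continuity on the ball of radius $R$ is $\ell(R)\kappa(\cdot)$, where $\ell$ is an arbitrary growth profile and $\kappa$ is an Osgood modulus. From $\ell$, $\kappa$ and the tails of $\bL$ we build explicit functions $\omega_c$, see \eqref{om}, and prove the following.
\begin{itemize}
\item Equation \eqref{ce} has a solution for every $\bL$ with finite first moment.
\item If $\int_0^1\de\delta/\omega_c(\delta)=\infty$ for all $c$, the solution is unique. It is the limit of \eqref{part} along every sequence of initial configurations converging to $\bL$ in $\cW$, with no further uniform bound on supports or moments.
\item If $U$ is finite or connected and the condition fails, then both conclusions fail, at that same datum, for some coefficients in the class.
\end{itemize}
The outcome depends on the label space. Let $v$ and $\cT$ be globally Lipschitz in their arguments, so that the rates may grow linearly. If $U$ is finite, every datum is admissible. If $U$ is a continuum, $\bL$ is admissible if and only if
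\begin{equation}\label{logint}
\int_1^\infty\frac{\log\bL(\{|x|>R\})}{R^2}\,\de R=-\infty .
\end{equation}
The reason is that a Markov evolution contracts the total variation norm but may expand the bounded Lipschitz norm, and these norms are equivalent only for finite $U$.

The proof of sufficiency uses the superposition principle of \cite{AFMS}, as in \cite{MS}, together with a truncation radius chosen according to the current size of the error. The latter idea goes back to Yudovich \cite{Y} and appears in the mean-field context in \cite{BCC,E}. The new ingredients are the truncation estimate of Lemma~\ref{trunc}, the separate treatment of the label variable, and the constructions proving necessity. The converse is left open only when $U$ is infinite and disconnected and, at the same time, $\liminf_{R\to\infty}\ell(R)/R=0$.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:abs} contains the main result, a stability estimate, and their proofs. Section~\ref{sec:poly} makes the condition explicit and derives convergence rates. Section~\ref{sec:LF} treats the leader-follower dynamics, where the threshold already appears for a bounded convolution kernel.

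\section{Preliminaries}\label{sec:prel}

\subsection{Functional setting}
Throughout, $T>0$ is fixed and $(U,\mathsf d)$ is a compact metric space. We endow $\Lip(U)$ with the norm $\|f\|_\infty+\Lip(f)$ and denote the dual norm by $\|\cdot\|_\BL$. The closed span $\cF(U)$ of $\cP(U)$ in the dual is a separable Banach space, in which $\cP(U)$ is a compact convex subset of the unit sphere. We set
\[
Y:=\R^d\times\cP(U)\subset\overline Y:=\R^d\times\cF(U),\qquad \|(x,\lambda)\|:=|x|+\|\lambda\|_\BL .
\]
The sets $Y_R:=\{(x,\lambda)\in Y:|x|\le R\}$ are compact. We write $m_1(\Psi):=\int|x|\,\de\Psi$. The space $\cP_1(Y)$ of probability measures with $m_1<\infty$ carries the Wasserstein distance $\cW$, and empirical measures are dense in it.

\subsection{Tails}
For $\Psi\in\cP_1(Y)$ and $r\ge0$ let
\[
\tau_\Psi(r):=\int_Y(|x|-r)^+\,\de\Psi .
\]
This function is continuous, nonincreasing and infinitesimal at infinity, and $|\tau_{\Psi^1}-\tau_{\Psi^2}|\le\cW(\Psi^1,\Psi^2)$. A subset of $\cP_1(Y)$ is relatively compact if and only if $\tau_\Psi(r)\to0$ uniformly on it as $r\to\infty$ \cite[Proposition~7.1.5]{AGS}.

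If $H\ge 0$ is nonincreasing, right-continuous and infinitesimal at infinity, we put $H^{-1}(\delta):=\inf\{r\ge0:H(r)\le\delta\}$. Thus $H^{-1}(\delta)\le r$ if and only if $H(r)\le\delta$.

\subsection{The superposition principle}
We shall use \cite[Theorem~5.2]{AFMS} in the following form.

\begin{theorem}\label{super}
Let $E$ be a separable Banach space, $b\colon(0,T)\times E\to E$ a Borel field, and $t\mapsto\mu_t\in\cP(E)$ a continuous curve with $\int_0^T\!\int\|b_t\|\,\de\mu_t\,\de t<\infty$. Assume that $\partial_t\mu_t+\operatorname{div}(b_t\mu_t)=0$ in duality with cylindrical functions in $C^1_b(E)$. Then there is $\eta\in\cP(C([0,T];E))$, concentrated on absolutely continuous solutions of $\dot y=b_t(y)$, whose marginal at time $t$ is $\mu_t$ for every $t\in[0,T]$.
\end{theorem}

\section{The abstract model}\label{sec:abs}

We fix a continuous nondecreasing function $\ell\colon[0,\infty)\to[1,\infty)$ and a continuous, concave, nondecreasing function $\kappa\colon[0,\infty)\to[0,\infty)$ with
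\[
\kappa(0)=0,\qquad\kappa(\delta)\ge\delta,\qquad\int_0^1\frac{\de\delta}{\kappa(\delta)}=\infty .
\]
Note that $\kappa$ is subadditive and that $\kappa(a\delta)\le a\kappa(\delta)$ for $a\ge1$.

A \emph{model of class $(\ell,\kappa)$} consists of velocities $v_\Psi(y)\in\R^d$ and bounded linear operators $\cT(x,\Psi)$ on $\Lip(U)$, defined for $y=(x,\lambda)\in Y$ and $\Psi\in\cP_1(Y)$, which satisfy the following conditions for some $M\ge1$:
\begin{itemize}
\item[(H0)] $\cT(x,\Psi)1=0$, and for every $R$ there is $\Gamma_R>0$ such that $\cT(x,\Psi)+\Gamma_RI$ preserves positivity whenever $|x|+m_1(\Psi)\le R$;
\item[(H1)] $|v_\Psi(y)|+\|\cT(x,\Psi)\|\le M(1+|x|+m_1(\Psi))$;
\item[(H2)] for $R\ge1$, $y^1,y^2\in Y_R$ and $\Psi^1,\Psi^2\in\cP(Y_R)$, the vector
\[
e:=\Big(v_{\Psi^1}(y^1)-v_{\Psi^2}(y^2),\ \big(\cT^*(x^1,\Psi^1)-\cT^*(x^2,\Psi^2)\big)\lambda^2\Big)
\]
satisfies $\|e\|\le M\ell(MR)\,\kappa\big(\|y^1-y^2\|+\cW(\Psi^1,\Psi^2)\big)$;
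\item[(H3)] the map $(y,\Psi)\mapsto b_\Psi(y)$ is continuous on $Y\times\cP_1(Y)$.
\end{itemize}
By (H0), if $|x|+m_1(\Psi)\le R$ and $0<h\le1/\Gamma_R$, then $\lambda+h\cT^*(x,\Psi)\lambda$ is a positive normalized functional on $\Lip(U)$, hence a probability measure. In particular $b$ takes values in $\overline Y$. We also record the identity
\begin{equation}\label{split}
b_{\Psi^1}(y^1)-b_{\Psi^2}(y^2)=\big(0,\cT^*(x^1,\Psi^1)(\lambda^1-\lambda^2)\big)+e .
\end{equation}

\begin{remark}
Assumptions (v1)--(v3) and (T0)--(T3) of \cite{MS} imply (H0)--(H2) with $\kappa(\delta)=\delta$ and a suitable $\ell$. On $Y_R\times\cP(Y_R)$, condition (H3) follows from (H1), (H2) and \eqref{split}, and only such a set is involved when all the data are supported in a fixed ball. So (H3) only concerns unbounded supports. Some hypothesis of this kind is unavoidable, because (H2) does not relate $b_\Psi$ for such $\Psi$ to the particle system.
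\end{remark}

\subsection{The discrete problem and statement of the main result}

\begin{defin}
A curve $\Lambda\in C([0,T];\cP_1(Y))$ is a \emph{Eulerian solution} of \eqref{ce} if $\Lambda_0=\bL$ and, for all $\phi\in C^1_b([0,T]\times\overline Y)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\int\phi(t,\cdot)\,\de\Lambda_t-\int\phi(0,\cdot)\,\de\Lambda_0=\int_0^t\!\!\int\big(\partial_t\phi+D\phi\cdot b_{\Lambda_s}\big)\,\de\Lambda_s\,\de s .
\end{equation}
\end{defin}

\begin{proposition}\label{discrete}
For every initial configuration in $Y^N$, system \eqref{part} has a unique solution, and $\Lambda^N$ is a Eulerian solution.
\end{proposition}

\begin{proof}
By (H0) and (H1), the Euler polygons with small step stay in a fixed compact set $(Y_R)^N$ and are equi-Lipschitz. By the Arzel\`a--Ascoli theorem and (H3), a subsequence converges to a solution. Any two solutions are bounded by (H1). By \eqref{split} and (H2), their distance $D=\frac1N\sum_i\|y^i-\tilde y^i\|$ satisfies $D(t)\le C\int_0^t\kappa(D)\,\de s$, so it vanishes by Osgood's lemma. Finally, \eqref{weak} is the chain rule.
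\end{proof}

Given $\bL\in\cP_1(Y)$, we write $\tau:=\tau_{\bL}$ and let
\[
q(\delta):=\inf\{r\ge0:\bL(\{|x|>r\})\le\delta\}.
\]
Then $\bL(\{|x|>q(\delta)\})\le\delta\le\bL(\{|x|\ge q(\delta)\})$ for $\delta\in(0,1]$. For $c\ge1$ we set $\ell_c(r):=\ell(c(1+r))$ and
\begin{equation}\label{om}
\begin{gathered}
\omega^0_c(\delta):=\ell(c)\kappa(\delta)+\int_0^\infty\kappa\big(\min\{\delta,\tau(r)\}\big)\,\de\ell_c(r),\\
\omega_c(\delta):=\begin{cases}\omega_c^0(\delta)&\text{if $U$ is finite},\\ \omega_c^0(\delta)+\delta\,q(\delta)&\text{if $U$ is infinite.}\end{cases}
\end{gathered}
\end{equation}
Either $\omega^0_c=+\infty$ on $(0,\infty)$, or $\omega^0_c$ is finite, continuous, concave, nondecreasing and zero at $0$. In both cases $\omega_c(\delta)/\delta$ is nonincreasing. With the convention $1/\infty=0$, our condition on the datum is
\begin{equation}\label{O}\tag{O}
\int_0^1\frac{\de\delta}{\omega_c(\delta)}=\infty\qquad\text{for every }c\ge1 .
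\end{equation}
It holds if $\bL$ has compact support, since then $\omega_c\le C\kappa$.

\begin{theorem}\label{main}
Let $\bL\in\cP_1(Y)$.
\begin{itemize}
\item[(i)] For every model of class $(\ell,\kappa)$ there is a Eulerian solution of \eqref{ce}.
\item[(ii)] If \eqref{O} holds, then for every model of class $(\ell,\kappa)$ the Eulerian solution $\Lambda$ is unique. Moreover, the solutions of \eqref{part} satisfy
\[
\sup_{t\in[0,T]}\cW(\Lambda^N_t,\Lambda_t)\to0\qquad\text{whenever }\cW(\Lambda_0^N,\bL)\to0 .
\]
\item[(iii)] Assume that $U$ is finite, or that $U$ is connected, or that $\inf_{R>0}\ell(R)/R>0$. If \eqref{O} fails, then there are a model of class $(\ell,\kappa)$ and two sequences of empirical measures converging to $\bL$ whose evolutions converge to two different Eulerian solutions of \eqref{ce}.
\end{itemize}
\end{theorem}

For $\kappa(\delta)=\delta$, the models constructed in (iii) satisfy the assumptions of \cite{MS} in their original form. Part (ii) rests on the following estimate.

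\begin{theorem}[stability]\label{stab}
Fix a model of class $(\ell,\kappa)$ and $\bL\in\cP_1(Y)$. There are $c,C\ge1$, depending only on $M$, $T$, $U$ and $m_1(\bL)$, with the following property. Let $\eps\in(0,1]$ and $\bL'\in\cP_1(Y)$ satisfy
\begin{equation}\label{close}
\cW(\bL,\bL')\le\eps,\qquad\int_0^\infty\kappa\big([\tau_{\bL'}(r+1)-\tau(r)]^+\big)\,\de\ell_c(r)\le\kappa(\eps).
\end{equation}
Then any Eulerian solutions $\Lambda,\Lambda'$ starting from $\bL,\bL'$ satisfy $\cW(\Lambda_t,\Lambda'_t)\le C$ and
\begin{equation}\label{est}
\int_\eps^{\cW(\Lambda_t,\Lambda'_t)/C}\frac{\de\delta}{\omega_c(\delta)}\le Ct\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

The integral in \eqref{est} is oriented. The second condition in \eqref{close} is void if $\ell$ is constant.

\subsection{Lagrangian representation and compactness}

\begin{lemma}\label{apriori}
For $m>0$ there is $a=a(M,T,m)\ge1$ with the following property. Every Eulerian solution with $m_1(\Lambda_0)\le m$ is the curve of time marginals of some $\eta\in\cP(C([0,T];Y))$, concentrated on solutions $y_t=(x_t,\lambda_t)$ of $\dot y=b_{\Lambda_t}(y)$ with
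\begin{equation}\label{growth}
M\big(1+|x_t|+m_1(\Lambda_t)\big)\le a(1+|x_0|)\qquad\text{for all }t\in[0,T].
\end{equation}
In particular,
\begin{equation}\label{tails}
\tau_{\Lambda_t}\big(2a(1+r)\big)\le a\,\tau_{\Lambda_0}(2r+1)\qquad\text{for all }r\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $b_{\Lambda_t}$ by zero outside $Y$. Since $m_1(\Lambda_t)$ is bounded in $t$, (H1) allows us to apply Theorem~\ref{super}. Almost every path lies in the closed set $Y$ at all rational times, hence at all times. Integrating $|\dot x_t|\le M(1+|x_t|+m_1(\Lambda_t))$ with respect to $\eta$ and using Gr\"onwall's lemma, we bound $m_1(\Lambda_t)$ in terms of $M,T,m$. Gr\"onwall's lemma along each path then gives \eqref{growth}. It follows that $(|x_t|-2a(1+r))^+\le a(|x_0|-2r-1)^+$, which gives \eqref{tails}.
\end{proof}

\begin{proposition}\label{compact}
If $\Lambda^n$ are Eulerian solutions and $\cW(\Lambda^n_0,\bL)\to0$, then a subsequence converges in $C([0,T];\cP_1(Y))$ to a Eulerian solution starting from $\bL$.
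\end{proposition}

\begin{proof}
By \eqref{tails}, all the $\Lambda^n_t$ lie in a compact set $\mathcal K\subset\cP_1(Y)$. By \eqref{growth} and (H1), the curves are equi-Lipschitz. Hence a subsequence converges uniformly to some $\Lambda$. By (H3), $b$ is uniformly continuous on $Y_R\times\mathcal K$, so $b_{\Lambda^n_s}\to b_{\Lambda_s}$ uniformly on $Y_R$ for every $R$. By (H1) and the compactness of $\mathcal K$, the contribution of $\{|x|>R\}$ to \eqref{weak} tends to zero as $R\to\infty$, uniformly in $n$. We may therefore pass to the limit in \eqref{weak}.
\end{proof}

\subsection{Proof of Theorem~\ref{stab}}
We first extend (H2) to measures with unbounded support. Set $L(R):=M\ell(MR)$ and
\[
E(\Psi,R):=2L(R)\kappa(\tau_\Psi(R))+4\int_R^\infty\kappa(\tau_\Psi(r))\,\de L(r).
\]

\begin{lemma}\label{trunc}
For $R\ge1$, $y^1,y^2\in Y_R$ and $\Psi^1,\Psi^2\in\cP_1(Y)$, the vector $e$ defined in (H2) satisfies
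\[
\|e\|\le L(R)\kappa\big(\|y^1-y^2\|+\cW(\Psi^1,\Psi^2)\big)+2E(\Psi^1,R)+E(\Psi^2,R).
\]
\end{lemma}

\begin{proof}
Let $\Psi_R$ be the image of $\Psi$ under the map which projects $x$ onto the ball of radius $R$ and leaves $\lambda$ unchanged. This map is $1$-Lipschitz. Moreover, $\cW(\Psi_R,\Psi_{R'})\le\tau_\Psi(R)$ for $R'\ge R$, and $\Psi_{R'}\to\Psi$ as $R'\to\infty$. We claim that
\begin{equation}\label{tele}
\|b_\Psi(y)-b_{\Psi_R}(y)\|\le E(\Psi,R)\qquad\text{for }y\in Y_R .
\end{equation}
Put $R_0:=R$ and $R_{k+1}:=\inf\{r:L(r)\ge2L(R_k)\}$, stopping if this is infinite. For finite $R'\in[R_k,R_{k+1}]$, (H2) gives
\[
\|b_{\Psi_{R'}}(y)-b_{\Psi_{R_k}}(y)\|\le2L(R_k)\kappa(\tau_\Psi(R_k)).
\]
For $k\ge1$ we have $2L(R_k)=4(L(R_k)-L(R_{k-1}))$, so the right-hand side is at most $4\int_{R_{k-1}}^{R_k}\kappa(\tau_\Psi)\,\de L$. Summing over $k$ yields $\|b_{\Psi_{R'}}(y)-b_{\Psi_R}(y)\|\le E(\Psi,R)$ for all $R'\ge R$, and (H3) gives \eqref{tele}.

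To conclude, apply \eqref{tele} to $\Psi^1$ at the points $y^1$ and $(x^1,\lambda^2)$, and to $\Psi^2$ at $y^2$. Then apply (H2) to $\Psi^1_R$ and $\Psi^2_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Let $a$ be given by Lemma~\ref{apriori} with $m=m_1(\bL)+1$, and put $c:=2aM$. Below, $C$ denotes constants depending only on $M,T,U,m_1(\bL)$. We may assume that $\omega^0_c$ is finite, and we write $\tau':=\tau_{\bL'}$.

Glue the measures $\eta,\eta'$ of Lemma~\ref{apriori} along an optimal coupling of $\bL$ and $\bL'$. This gives a probability measure $\Pi$ on pairs of paths $(y,y')$. If $U$ is infinite, let $|\cdot|_*:=\|\cdot\|$. If $U$ is finite, let $|(x,\xi)|_*$ be a multiple of $|x|+\sum_{u\in U}|\xi(\{u\})|$, chosen so that $|\cdot|_*\le\|\cdot\|\le C|\cdot|_*$. The function
\[
D(t):=\int|y_t-y'_t|_*\,\de\Pi
\]
is continuous, $D(0)\le\eps$, and $\cW(\Lambda_t,\Lambda'_t)\le CD(t)$. Also $D\le C$ by \eqref{growth}. Let $e_t$ be the vector $e$ associated with $(y_t,\Lambda_t)$ and $(y'_t,\Lambda'_t)$.

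\emph{Step 1: if $\eps\le\delta\le1$ and $D(t)\le4\delta$, then $\int\|e_t\|\,\de\Pi\le C\omega_c^0(\delta)$.} Let $R:=\tau^{-1}(\delta)$. Then $\tau(R)\le\delta$, $\tau'(R)\le2\delta$, and
\begin{equation}\label{omR}
\omega^0_c(\delta)=\ell_c(R)\kappa(\delta)+\int_R^\infty\kappa(\tau)\,\de\ell_c\ \ge\delta .
\end{equation}
Put $X:=\max\{|x_0|,|x_0'|\}$. On $\{X>2R+1\}$ we have $1+X\le2(X-R)$. Hence (H1) and \eqref{growth} give
\[
\int_{\{X>2R+1\}}\|e_t\|\,\de\Pi\le4a\big(\tau(R)+\tau'(R)\big)\le12a\delta .
\]
On $\{X\le2R+1\}$, both $y_t$ and $y'_t$ belong to $Y_{\hat R}$, where $\hat R:=2a(1+R)$. Since $L(2a(1+r))=M\ell_c(r)$, estimate \eqref{tails} gives
\[
E(\Lambda_t,\hat R)+E(\Lambda'_t,\hat R)\le C\ell_c(R)\kappa(\delta)+C\int_R^\infty\big(\kappa(\tau(r))+\kappa(\tau'(r+1))\big)\,\de\ell_c(r).
\]
By the subadditivity of $\kappa$, \eqref{close} and \eqref{omR}, this is at most $C\omega^0_c(\delta)$. By Jensen's inequality, the remaining term in Lemma~\ref{trunc} has integral at most $M\ell_c(R)\kappa(C\delta)\le C\omega_c^0(\delta)$.

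\emph{Step 2: if $\eps\le\delta\le1$ and $D\le4\delta$ on $[s,t]$, then}
\begin{equation}\label{step}
D(t)\le D(s)+2\delta+C(t-s)\,\omega_c(\delta).
\end{equation}
By \eqref{split}, the difference $x-x'$ is driven by the first component of $e$. The difference $\xi:=\lambda-\lambda'$ solves the linear equation $\dot\xi=\cT^*(x_t,\Lambda_t)\xi$, with the second component of $e$ added as a source.

If $U$ is finite, (H0) says that $\cT(x_t,\Lambda_t)$ generates a Markov chain. The propagator of the linear equation then contracts total variation, however large the rates are. Thus $|y_t-y'_t|_*\le|y_s-y'_s|_*+\int_s^t\|e_r\|\,\de r$, and Step~1 gives \eqref{step}.

If $U$ is infinite, on $\{|x_0|\le q(\delta)\}$ we use (H1) and \eqref{growth} to get
\[
\|y_t-y'_t\|\le\|y_s-y'_s\|+\int_s^t\big(a(1+q(\delta))\|y_r-y'_r\|+\|e_r\|\big)\,\de r .
\]
The complement has measure at most $\delta$. There we only use $\|\xi_t\|_\BL\le2$, which gives $\|y_t-y'_t\|\le\|y_s-y'_s\|+2+\int_s^t\|e_r\|\,\de r$. Integrating and using Step~1, we again obtain \eqref{step}.

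\emph{Step 3: conclusion.} Fix $t$, let $\delta_k:=4^k\eps$, and let $t_k$ be the first time at which $D=\delta_k$. If $k\ge1$ and $\delta_k\le\min\{1,D(t)/4\}$, then $t_{k+1}\le t$, and \eqref{step} gives $\delta_k\le C(t_{k+1}-t_k)\omega_c(\delta_k)$. Since $\omega_c(\delta)/\delta$ is nonincreasing,
\[
\int_{\delta_{k-1}}^{\delta_k}\frac{\de\delta}{\omega_c(\delta)}\le\frac{\delta_k\log4}{\omega_c(\delta_k)}\le C(t_{k+1}-t_k).
\]
Summing over these $k$, we find $\int_\eps^{\min\{1/4,\,D(t)/16\}}\de\delta/\omega_c(\delta)\le Ct$. As $\cW(\Lambda_t,\Lambda'_t)\le C\min\{1,D(t)\}$, estimate \eqref{est} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Part (i) follows from Propositions~\ref{discrete} and~\ref{compact} and the density of empirical measures.

For part (ii), take $\bL'=\bL$ in Theorem~\ref{stab}. Then \eqref{close} holds for every $\eps$. Letting $\eps\to0$ in \eqref{est} and using \eqref{O}, we get $\Lambda=\Lambda'$. Uniqueness and Proposition~\ref{compact} then give the convergence of $\Lambda^N$.

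We prove (iii) in five steps. Fix $c$ such that $\int_0^1\de\delta/\omega_c(\delta)<\infty$.

\emph{Step 1: a reduction.} It suffices to find a model, a continuous function $F\colon\cP_1(Y)\to\R$, a number $\beta>0$, and data $\bL^\pm_\eps\to\bL$ as $\eps\to0$, such that
\begin{equation}\label{sep}
\begin{aligned}
&F(\Lambda_T)\ge\beta&&\text{for every solution starting from }\bL^+_\eps,\\
&F(\Lambda_T)\le0&&\text{for every solution starting from }\bL^-_\eps .
\end{aligned}
\end{equation}
Indeed, by Proposition~\ref{compact} there are then empirical measures, within distance $\eps$ of $\bL^\pm_\eps$ and with at least $1/\eps$ agents, whose evolutions satisfy $F(\Lambda^N_T)\ge\beta-\eps$ and $F(\Lambda^N_T)\le\eps$, respectively. Letting $\eps\to0$ and using Proposition~\ref{compact} again, we obtain the two sequences.

\emph{Step 2: a feedback function.} We choose a measure $\mathfrak m\le\de\ell_c$ on $[0,\infty)$ with $\int\kappa(\tau)\,\de\mathfrak m<\infty$, and set
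\[
g(\delta):=\ell(c)\kappa(\delta)+\int\kappa(\min\{\delta,\tau\})\,\de\mathfrak m .
\]
If $\omega_c^0$ is finite, we take $\mathfrak m=\de\ell_c$, so that $g=\omega^0_c$. Otherwise there are disjoint bounded intervals $I_k$, $k\ge0$, such that $\tau\le4^{-k}$ on $I_k$ and $\int_{I_k}\kappa(\tau)\,\de\ell_c\ge1$. On $I_k$ we let $\mathfrak m$ be the multiple of $\de\ell_c$ for which $\int_{I_k}\kappa(\tau)\,\de\mathfrak m=2^{-k}$, and elsewhere we let $\mathfrak m=0$. Then $g(\delta)\ge\sqrt\delta/2$ on $(0,1]$.

If $\ell(R)\ge\alpha R$ for all $R$ and some $\alpha>0$, then $\omega^0_c(\delta)\ge\alpha\delta q(\delta)$ on $(0,1]$, because $\tau(r)\ge\delta$ for $0\le r\le q(\delta)-1$. Under the assumptions of (iii), we are therefore in one of two cases:
\begin{itemize}
\item[(A)] $\int_0^1\de\delta/g(\delta)<\infty$;
\item[(B)] $U$ is infinite and connected, and $\int_0^1\de\delta/(g(\delta)+\delta q(\delta))<\infty$.
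\end{itemize}
Let $\mathbf e\in\R^d$ be a unit vector. For $z\in\R$ and $\Psi\in\cP_1(Y)$ define
\begin{gather*}
\theta(\Psi):=\int x\cdot\mathbf e\,\de(\Psi-\bL),\qquad\hat\tau_\Psi(r):=\int\big(|x-\theta(\Psi)\mathbf e|-r\big)^+\de\Psi,\\
G(z,\Psi):=\min\Big\{1,\ \ell(c)\kappa(z^+)+\int\kappa\big(\min\{z^+,\tau,\hat\tau_\Psi\}\big)\,\de\mathfrak m\Big\}.
\end{gather*}
The map $\Psi\mapsto\hat\tau_\Psi(r)$ is $2$-Lipschitz, so $G$ is continuous by dominated convergence. If $\Psi\in\cP(Y_R)$, then $\hat\tau_\Psi(r)=0$ for $r\ge2R+m_1(\bL)$. Hence, for $\Psi^1,\Psi^2\in\cP(Y_R)$,
\begin{equation}\label{G}
|G(z^1,\Psi^1)-G(z^2,\Psi^2)|\le\ell_c\big(2R+m_1(\bL)\big)\,\kappa\big(|z^1-z^2|+2\cW(\Psi^1,\Psi^2)\big).
\end{equation}
If the spatial marginal of $\Psi$ is a translate of that of $\bL$ along $\mathbf e$, then $\hat\tau_\Psi=\tau$, and
\[
G(z,\Psi)=\hat g(z):=\min\{1,g(z^+)\}.
\]

\emph{Step 3: case} (A). Take $\cT=0$, $v_\Psi:=G(\theta(\Psi),\Psi)\mathbf e$ and $F:=\theta$. By \eqref{G}, this is a model of class $(\ell,\kappa)$. Let $\bL^\pm_\eps$ be the translate of $\bL$ by $\pm\eps\mathbf e$. By Lemma~\ref{apriori}, every solution starting from it consists of translates of $\bL$, and $z(t):=\theta(\Lambda_t)$ solves $\dot z=\hat g(z)$ with $z(0)=\pm\eps$. For the minus sign, $z$ is constant. For the plus sign,
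\begin{equation}\label{exact}
\int_\eps^{z(t)}\frac{\de\delta}{\hat g(\delta)}=t .
\end{equation}
Thus \eqref{sep} holds, with $\beta$ defined by $\int_0^\beta\de\delta/\hat g(\delta)=T$.

\emph{Step 4: case} (B), \emph{construction of the model.} Pick $w$ in the support of $\bar\lambda:=\int\lambda\,\de\bL$. By connectedness, there is $u_*$ with $0<\mathsf d(u_*,w)<\frac12\operatorname{diam}U$. Let $r_*:=\max_U\mathsf d(\cdot,u_*)$ and $\rho:=\mathsf d(\cdot,u_*)/r_*$. Then $\rho(U)=[0,1]$ and $0<\rho(w)<1$, so
\begin{equation}\label{nondeg}
0<\langle\bar\lambda,\rho\rangle<1 .
\end{equation}
Choose $u_n$ with $\rho(u_n)=2^{-n}$, $n\ge0$. Define $\sigma_s\in\cP(U)$, for $s\in[0,1]$, by $\sigma_0:=\delta_{u_*}$, $\sigma_{2^{-n}}:=\delta_{u_n}$, and affine interpolation. Then $\|\sigma_s-\sigma_{s'}\|_\BL\le3r_*|s-s'|$ and $\langle\sigma_s,\rho\rangle=s$. The Markov operator
\[
Pf(u):=\langle\sigma_{\min\{2\rho(u),1\}},f\rangle
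\]
is therefore bounded on $\Lip(U)$, and $P^*\sigma_s=\sigma_{\min\{2s,1\}}$. For $A\ge0$ put $S_A:=\exp(A(P-I))$, and let $\mathcal N_A$ be a Poisson variable of mean $A$. Then
\[
h(A,s):=\langle\sigma_s,S_A\rho\rangle=\mathbb E\min\{2^{\mathcal N_A}s,1\}.
\]
The function $h$ is nondecreasing in $s$, with $h(A,0)=0$, $h(A,1)=1$ and $h(A,s)\ge s$. By Chebyshev's inequality, $\mathbb P(\mathcal N_A<A/2)\le4/A$, so
\begin{equation}\label{amp}
h(A,s)\ge\tfrac12\qquad\text{if }A\ge\max\{8,\,2\log_2(1/s)\}.
\end{equation}
Let $A_x(s,t):=\int_s^t|x+r\mathbf e|\,\de r$ and
\[
\zeta(t):=\mathrm e^{-t}\int_Y\langle\lambda,S_{A_x(0,t)}\rho\rangle\,\de\bL(x,\lambda),\qquad t\in[0,T].
\]
Since $|\partial_AS_A\rho|\le1$ pointwise and $m_1(\bL)<\infty$, the function $\zeta$ is Lipschitz. We extend it to $\R$ by constants. As $S_A1=1$ and $S_Af\ge \mathrm e^{-A}f$ for $f\ge0$, \eqref{nondeg} gives $0<\zeta(t)<\mathrm e^{-t}$ on $[0,T]$. We now define
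\begin{gather*}
F(\Psi):=\int\langle\lambda,\rho\rangle\,\de\Psi-\zeta(\theta(\Psi)),\\
v:=\mathbf e,\qquad\cT(x,\Psi)f:=|x|(Pf-f)+\langle\sigma_{G(F(\Psi),\Psi)},f\rangle-f .
\end{gather*}
The function $F$ is Lipschitz, and $\cT(x,\Psi)+(1+|x|)I$ preserves positivity. By \eqref{G}, this is a model of class $(\ell,\kappa)$.

Let $\bL^+_\eps$ and $\bL^-_\eps$ be the images of $\bL$ under $\lambda\mapsto(1-\eps)\lambda+\eps\delta_{u_0}$ and $\lambda\mapsto(1-\eps)\lambda+\eps\delta_{u_*}$, respectively. Let $\Lambda$ be any solution starting from one of them, and put $z(t):=F(\Lambda_t)$. Along the paths of Lemma~\ref{apriori} we have $x_t=x_0+t\mathbf e$. Hence $\theta(\Lambda_t)=t$ and
\[
\dot\lambda_t=|x_t|(P^*-I)\lambda_t+\sigma_{\hat g(z(t))}-\lambda_t .
\]
Duhamel's formula, tested against $\rho$ and integrated over the paths, gives
\begin{equation}\label{volt}
z(t)=z^\pm(t)+\int_Y\int_0^t\mathrm e^{s-t}\,h\big(A_x(s,t),\hat g(z(s))\big)\,\de s\,\de\bL(x,\lambda),
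\end{equation}
where $z^+(t):=\eps(\mathrm e^{-t}-\zeta(t))>0$ and $z^-(t):=-\eps\zeta(t)<0$; here and below $z^\pm$ denotes these two functions.

For the minus sign, the integral in \eqref{volt} vanishes up to the first zero of $z$. So $z$ has no zero, and $z(T)<0$. For the plus sign, $\min_{[0,T]}z>0$. It remains to bound $z(T)$ from below independently of $\eps$.

\emph{Step 5: case} (B), \emph{the lower bound.} Let $\gamma(\delta):=g(\delta)/\delta+q(\delta)$, which is nonincreasing, and let $\delta_j:=2^{-2^j}$. We have
\[
\int_{\delta_j}^{\delta_{j-1}}\frac{\de\delta}{\delta\gamma(\delta)}\ge\frac{2^{j-1}\log2}{\gamma(\delta_j)} .
\]
By (B), the numbers
\[
\Delta_j:=\frac{16\,\mathrm e^T\,2^j}{\gamma_j}+2\mathrm e^T\delta_{j-1},\qquad\gamma_j:=\gamma(\delta_{j-1}),
\]
are therefore summable. Choose $J\ge1$ such that $\sum_{j\ge J}\Delta_j\le T$, $g(\delta_J)\le1$ and $\gamma_J\ge4T$. We claim that, for $j\ge J$,
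\begin{equation}\label{casc}
z\ge\delta_{j+1}\text{ on }[s,T]\quad\Longrightarrow\quad z\ge\delta_j\text{ on }[s+\Delta_j,T].
\end{equation}

Suppose first that $g(\delta_{j-1})/\delta_{j-1}\ge\gamma_j/2$. If $z\ge\delta$ on $[s',T]$ for some $\delta\le\delta_j$, then \eqref{volt} and $h(A,s)\ge s$ give
\[
z(t)\ge \mathrm e^{-T}(t-s')g(\delta)\ge \mathrm e^{-T}(t-s')\,\delta\gamma_j/2\qquad\text{for }t\ge s' .
\]
So the lower bound doubles after a time $4\mathrm e^T/\gamma_j$. Since $2^j$ doublings lead from $\delta_{j+1}$ to $\delta_j$, \eqref{casc} follows.

Otherwise $R:=q(\delta_{j-1})\ge\gamma_j/2\ge2T$. Let $|x|\ge R$, $s'\in[s,s+2\mathrm e^T\delta_{j-1}]$ and $t\in[s+\Delta_j,T]$. Then $A_x(s',t)\ge R(t-s')/2\ge2^{j+2}$ and $\hat g(z(s'))\ge\delta_{j+1}$. By \eqref{amp}, $h\ge1/2$ at these arguments. Since $\bL(\{|x|\ge R\})\ge\delta_{j-1}$, formula \eqref{volt} yields
\[
z(t)\ge\delta_{j-1}\cdot2\mathrm e^T\delta_{j-1}\cdot\tfrac12\mathrm e^{-T}=\delta_j .
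\]
This proves \eqref{casc}.

For every $\eps$ we have $z\ge\delta_n$ on $[0,T]$ for some $n>J$. Iterating \eqref{casc} gives $z(T)\ge\delta_J$. Hence \eqref{sep} holds with $\beta=\delta_J$, and the proof is complete.\qed

\begin{remark}[optimality of \eqref{est}]
Whenever $\omega^0_c$ is finite, the model of Step~3 is defined with $g=\omega_c^0$. The curve $\Lambda_t\equiv\bL$ is a solution, and the translate $\bL'=\bL^+_\eps$ satisfies \eqref{close} for $\eps\le1$. Here $\cW(\Lambda_t,\Lambda'_t)=z(t)$. By \eqref{exact},
\[
\int_\eps^{\cW(\Lambda_t,\Lambda'_t)}\frac{\de\delta}{\omega^0_c(\delta)}=t\qquad\text{as long as }\omega^0_c(z(t))\le1 .
\]
So, if $U$ is finite or $\inf\ell(R)/R>0$, estimate \eqref{est} is optimal for every datum satisfying \eqref{O}, up to the values of $c$ and $C$.
\end{remark}

\begin{remark}
Let $\kappa(\delta)=\delta$. If $\bL$ has unbounded support, then $\tau>0$ everywhere, and $\int\tau\,\de\ell_1=\infty$ for a sufficiently fast growing $\ell$. Case (A) then applies, whatever $U$ is. Hence, if nothing is assumed on the growth of the local Lipschitz constants, the compactly supported data of \cite{MS} are exactly the admissible ones.
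\end{remark}

\section{Coefficients of polynomial growth}\label{sec:poly}

From now on $\kappa(\delta)=\delta$ and $\ell(R)=(1+R)^p$, with $p\ge0$. We speak of models \emph{of order $p$}. Order $0$ includes all globally Lipschitz $v$ and $\cT$ satisfying (H0).

\begin{cor}\label{explicit}
Let $\bL\in\cP_1(Y)$ and $\Theta(R):=\int_{\{|x|>R\}}|x|^{1+p}\,\de\bL$.
\begin{itemize}
\item[(a)] If $p=0$ and $U$ is finite, \eqref{O} always holds, and the solution depends on the datum in a locally Lipschitz way.
\item[(b)] If $p=0$ and $U$ is infinite, \eqref{O} is equivalent to \eqref{logint}.
\item[(c)] If $p>0$ and $U$ is finite, or if $p\ge1$ and $U$ is arbitrary, \eqref{O} holds if and only if
\[
\Theta(0)<\infty\qquad\text{and}\qquad\int_1^\infty\frac{\log\Theta(R)}{R^{1+p}}\,\de R=-\infty .
\]
\end{itemize}
\end{cor}

\begin{proof}
In case (a) we have $\omega_c(\delta)=\delta$, and we apply Theorem~\ref{stab}. For $H$ as in Section~\ref{sec:prel} and $s>0$, Fubini's theorem gives
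\begin{equation}\label{fub}
\int_0^1\frac{\de\delta}{\delta(1+H^{-1}(\delta))^s}=s\int_0^\infty\frac{\log^+(1/H(r))}{(1+r)^{1+s}}\,\de r .
\end{equation}
In case (b) we have $\omega_c(\delta)=\delta(1+q(\delta))$, so \eqref{fub} with $s=1$ gives the claim.

In case (c), $\omega_c$ is comparable with $\omega^0_c$ on $(0,1]$, as observed in Step~2 of the previous proof. By \eqref{om} and \eqref{omR},
\[
\omega^0_c(\delta)=\min_{R\ge0}\Big\{\ell_c(R)\delta+\int_R^\infty\tau\,\de\ell_c\Big\}.
\]
Moreover, $\int_R^\infty\tau\,\de\ell_c=\int_{\{|x|>R\}}\int_R^{|x|}(|x|-r)\,\de\ell_c(r)\,\de\bL$. Restricting the inner integral to $[|x|/4,|x|/2]$ for the lower bound, we get
\[
C^{-1}\Theta(4R)\le\int_R^\infty\tau\,\de\ell_c\le C\Theta(R)\qquad\text{for }R\ge1 .
\]
In particular, $\omega^0_c$ is finite if and only if $\Theta(0)<\infty$. In that case, for $\delta\le1$,
\begin{equation}\label{two}
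C^{-1}\min\big\{\sqrt\delta,\ \delta(1+\Theta^{-1}(\sqrt\delta))^p\big\}\le\omega_c^0(\delta)\le C\delta(1+\Theta^{-1}(\delta))^p .
\end{equation}
For the upper bound, take $R=1+\Theta^{-1}(\delta)$. For the lower bound, distinguish whether or not $4\max\{R,1\}<\Theta^{-1}(\sqrt\delta)$. We conclude by \eqref{fub} with $s=p$, using the substitution $\delta\mapsto\delta^2$ for the lower bound.
\end{proof}

Set $\hat p:=p$ if $U$ is finite and $\hat p:=\max\{p,1\}$ otherwise.

\begin{cor}\label{rates}
Let $s\ge\hat p>0$ and $\int \mathrm e^{\alpha|x|^s}\de\bL<\infty$ for some $\alpha>0$. In the situation of Theorem~\ref{stab}, with $C$ now depending also on $p$, $s$, $\alpha$ and this integral,
\[
\cW(\Lambda_t,\Lambda'_t)\le\begin{cases}C\eps\exp\big(C\log^{\hat p/s}(\mathrm e/\eps)\big)&\text{if }s>\hat p,\\ C\eps^{\exp(-Ct)}&\text{if }s=\hat p.\end{cases}
\]
If $\bL'=\bL^N$ is the empirical measure of $N$ independent samples of $\bL$, one may take $\eps=\cW(\bL^N,\bL)+Z_N$ whenever this is at most $1$, where $Z_N\ge0$ and $\mathbb EZ_N\le CN^{-1/2}$.
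\end{cor}

\begin{proof}
Both $q(\delta)$ and $\Theta^{-1}(\delta)$ are at most $C\log^{1/s}(\mathrm e/\delta)$. By \eqref{two} (or directly, if $p=0$), $\omega_c(\delta)\le C\delta\log^{\hat p/s}(\mathrm e/\delta)$. The bounds follow by integrating \eqref{est}. For the last claim, take $Z_N:=\int_0^\infty|\tau_{\bL^N}-\tau|\,\de\ell_c$. It suffices to note that
\[
\mathbb E|\tau_{\bL^N}(r)-\tau(r)|\le N^{-1/2}\Big(\int_{\{|x|>r\}}|x|^2\,\de\bL\Big)^{1/2},
\]
and that the right-hand side is integrable with respect to $\de\ell_c$.
\end{proof}

\section{A leader-follower dynamics}\label{sec:LF}

Let $U$ be finite; leaders and followers correspond to $U=\{F,L\}$. For $h\in U$, let $\mu^h_\Psi$ be the spatial marginal of the measure $\lambda(\{h\})\Psi$. As in \cite[Sections~4 and~5.1]{MS}, consider
\[
v_\Psi(x,\lambda)=\sum_{h,k\in U}\lambda(\{k\})\,(K^{hk}\star\mu^h_\Psi)(x),\quad \cT(x,\Psi)f(h)=\sum_{k\ne h}\alpha_{hk}(x,\Psi)\big(f(k)-f(h)\big).
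\]
Assume that the kernels $K^{hk}$ and the rates $\alpha_{hk}\ge0$ are continuous and of linear growth. Assume also that their Lipschitz constants are $O(R^p)$ on $\{|x|\le R\}$ and on $\{|x|\le R\}\times\cP(Y_R)$, respectively.

On $Y_R\times Y_R$, the function $\lambda(\{k\})\lambda'(\{h\})K^{hk}(x-x')$ has Lipschitz constant $O(R^p+\sup_{|z|\le2R}|K^{hk}(z)|)$. The model is therefore of order $p$ if the kernels are bounded, and of order $\max\{p,1\}$ in general. Theorem~\ref{main} and Corollary~\ref{explicit} give the following.
\begin{itemize}
\item For bounded Lipschitz kernels and Lipschitz, possibly unbounded, rates, uniqueness and the mean-field limit hold for every $\bL\in\cP_1(Y)$.
\item For a model of order $p>0$, they hold as soon as $\bL(\{|x|>R\})\le\exp(-\alpha R^p/\log R)$ for some $\alpha>0$ and all large $R$.
\end{itemize}

The models used to prove Theorem~\ref{main}(iii) are tailored to the datum. The next result shows that the logarithm above cannot be raised to a higher power, even for one fixed convolution kernel and no switching.

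\begin{proposition}
Let $d=1$, $p>0$, $\alpha_{hk}=0$ and $R_j:=4^j(T+2)$. There is a bounded odd kernel $K$, with Lipschitz constant $O(R^p)$ on $[-R,R]$, with the following property. Let $K^{hk}=K$ for all $h,k$, and let $\bL\in\cP_1(Y)$ have a fixed label distribution $\lambda$ and spatial marginal $\nu_0\delta_0+\sum_{j\ge1}\nu_j\delta_{R_j}$, with all $\nu_j>0$ and
\begin{equation}\label{sum}
\sum_{j\ge1}R_j^{-p}\log(1/\nu_{j+1})<\infty .
\end{equation}
Then \eqref{ce} has more than one Eulerian solution. This applies to $\nu_j$ proportional to $\exp(-R_j^p/\log^\beta R_j)$, $j\ge1$, for every $\beta>1$.
\end{proposition}

\begin{proof}
Let $\varphi(w):=\min\{w^+,1\}$ and $L_j:=R_j^p$. Let $\chi$ be a Lipschitz cut-off function equal to $1$ on $[-T-1,T+1]$ and supported in $[-T-2,T+2]$. Define the odd function $K$ by
\[
K(x):=\sum_{j\ge1}\chi(x-R_j)\,\varphi\big(L_j(x-R_j)\big)\qquad\text{for }x\ge0 .
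\]
It vanishes at $0$, at $\pm R_j$, and within distance $T+1$ of every difference $R_i-R_j$ with $i\ne j$. In particular, $\Lambda_t\equiv\bL$ is a solution.

For $n\ge1$, modify the datum by moving the atoms with $j>n$ to the origin, whose mass becomes $\nu_0^n\ge\nu_0$, and by shifting the $n$-th atom by $1/L_n$. These data converge to $\bL$ in $\cW$. They give rise to atomic solutions $\Lambda^n$ with atoms at $x_0(t)$ and at $x_0(t)+R_j+w_j(t)$, $1\le j\le n$, where
\[
\dot x_0=-f,\qquad\dot w_j=\nu_0^n\varphi(L_jw_j)+f,\qquad f:=\sum_{i=1}^n\nu_i\varphi(L_iw_i).
\]
Indeed $0\le\dot w_j\le1$, so $0\le w_j\le T+1$, and the outer atoms do not interact with each other.

Suppose that $L_{j+1}w_{j+1}\ge1$ from some time on. Then $u:=L_jw_j$ satisfies $\dot u\ge L_j(\nu_0u+\nu_{j+1})$ while $u\le1$. It therefore reaches $1$ within a further time $(\nu_0L_j)^{-1}\log(2/\nu_{j+1})$. Since $L_nw_n(0)=1$, condition \eqref{sum} provides an index $J$ such that $f\ge\nu_J$ on $[T/2,T]$ for all $n\ge J$. Hence $x_0(T)\le-\nu_JT/2$.

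By Proposition~\ref{compact}, a subsequence of $\Lambda^n$ converges to a solution starting from $\bL$. At time $T$, this solution gives mass at least $\nu_0$ to the closed set $\{x\le-\nu_JT/2\}$, so it is not the stationary one.
\end{proof}

\end{document}
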